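\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{nota}[theo]{Notation}
\newtheorem{ex}[theo]{Example}

\newcommand{\cadj}{\mathrel{\dashv\!\!\!\dashv}}
\newcommand{\ck}{\mathcal K}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\cj}{\mathcal J}
\newcommand{\cat}{\mathrm{Cat}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\Prof}{\mathrm{Prof}}
\newcommand{\Psd}{\mathrm{Psd}}
\newcommand{\talgs}{T\text{-Alg}_s}
\newcommand{\talgl}{T\text{-Alg}_l}
\newcommand{\To}{\Rightarrow}
\newcommand{\ov}{\overline}
\allowdisplaybreaks

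\begin{document}

\title[Extending colax adjunctions]
{Necessary and sufficient conditions for extending colax adjunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v{S}t\v{e}p\'an showed that a pseudofunctor $G$ on the Kleisli 2-category of a
lax-idempotent pseudomonad has a right colax adjoint if its restriction $GJ$ to the
base has a right biadjoint. We find the exact condition: $G$ has a right colax adjoint
if and only if $GJ$ has one whose unit is pseudonatural at the units of the
pseudomonad. We also determine all left biadjoints $J$ for which the counit of every
biadjunction $GJ\dashv H$ is the counit of a colax adjunction between $G$ and $JH$.
They include examples that are not of Kleisli type and examples that are not
lax-idempotent. As applications we characterize the diagrams that have weak limits,
and obtain colax adjunctions for lax morphisms of algebras without assuming that lax
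morphism classifiers exist.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is motivated by a basic problem of two-dimensional algebra: given an adjoint
at the level of strict morphisms, what survives at the level of weak ones? For
pseudomorphisms of algebras, Blackwell, Kelly and Power \cite{BKP} obtain biadjoints.
For lax morphisms, and likewise for profunctors, one can only expect \textit{colax
adjoints} in the sense of Gray \cite{Gray} and Bunge \cite{Bunge}, where the
equivalences between hom-categories become adjunctions.

The general result in this direction is \v{S}t\v{e}p\'an's main colax adjunction theorem
(\cite[Theorem 4.15]{S}, \cite[Theorem 5.3.15]{Sthesis}). Let $D$ be a lax-idempotent
pseudomonad on $\ck$ with unit $y$, let $J\colon\ck\to\ck_D$ be its Kleisli
pseudofunctor, and let $G\colon\ck_D\to\cl$ be a pseudofunctor. The theorem turns a
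biadjunction $GJ\dashv H$ into a colax adjunction $G\cadj JH$ with the same counit. It
has one hypothesis on $G$ and one on $J$. Neither is necessary, and our aim is to
replace each by a condition that is \textbf{necessary and sufficient}.

For $G$, one might guess that $G$ has a right colax adjoint exactly when $GJ$ has one.
This is false, even for idempotent 2-monads (Example \ref{ex:counter}). The correct
statement, Theorem \ref{thm:exist}, is the following.
\begin{quote}
\textit{$G$ has a right colax adjoint if and only if $GJ$ has a right colax adjoint
whose unit $c$ has invertible naturality 2-cells $c_{y_A}$ at the 1-cells
$y_A\colon A\to DA$.}
\end{quote}
Moreover, a given colax adjunction $GJ\cadj H$ extends to one between $G$ and $JH$
exactly when the 2-cells $Jc_{y_A}$ are invertible, and the extension is unique
(Theorem \ref{thm:kleisli}).

For $J$, we start from an arbitrary biadjunction $J\dashv U$ with
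$J\colon\ck\to\cm$. Our main result, Theorem \ref{thm:main}, shows that the counit of
every biadjunction $GJ\dashv H$ is the counit of a colax adjunction $G\cadj JH$ if and
only if each object $X$ of $\cm$ has a \textit{generic lift} $X\to JUX$. In that case
the same holds for all colax adjunctions $GJ\cadj H$ with invertible $Jc_{y_A}$. Generic
lifts exist for the continuous algebras of a lax-idempotent pseudomonad, such as
continuous domains, and not only for the free ones. They also exist for some
pseudomonads that are not lax-idempotent. For example, for a monoid $\Gamma$, the Kleisli
2-category of the 2-monad for sup-lattices with a $\Gamma$-action has generic lifts
exactly when $\Gamma$ is a group, while this 2-monad is lax-idempotent only when $\Gamma$
is trivial.

The proof in \cite{S} equips each object $HL$ with a $D$-algebra structure and uses that
its structure map is left adjoint to the unit. That argument is not available under our
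hypotheses. We construct the required universal 2-cells directly from the generic lifts.

Here is an outline. Section \ref{sec:back} fixes notation. Section \ref{sec:lifts} gives
the version of the Bunge--Gray description of colax adjunctions that we need. Section
\ref{sec:main} contains the results above, the examples, and a characterization of the
diagrams that have weak limits (Theorem \ref{thm:limits}). In Section \ref{sec:alg} we
turn to the 2-category $\talgl$ of algebras and lax morphisms. There we also prove an
extension theorem in which $J$ need not have any adjoint. It applies to every 2-monad on a
2-category with oplax limits of arrows (Corollary \ref{cor:noclass}). One computation is
postponed to the Appendix.

\medskip
\noindent\textbf{Prerequisites}: We use biadjunctions, pseudomonads and mates without
further explanation. Numbered references to \cite{S} are to its arXiv version of May 2024.

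\section{Background}\label{sec:back}

\subsection{Colax transformations and adjunctions}

Horizontal composition and whiskering are written as juxtaposition. Vertical composition
is written with a dot, is read from right to left, and binds less tightly. We suppress the
associators and unitors of pseudofunctors, as the coherence theorem for pseudofunctors
allows \cite[Chapter 2]{Gurski}.

A \textit{colax transformation} $\alpha\colon F\To F'$ between pseudofunctors has 1-cells
$\alpha_X$ and 2-cells $\alpha_f\colon\alpha_Y\,Ff\To F'f\,\alpha_X$ for
$f\colon X\to Y$, such that
\[
\alpha_{1}=1,\qquad
\alpha_{gf}=F'g\,\alpha_f\cdot\alpha_g\,Ff,\qquad
\alpha_{f'}\cdot\alpha_Y\,F\beta=F'\beta\,\alpha_X\cdot\alpha_f
\]
for all composable $f,g$ and all $\beta\colon f\To f'$. We say that $\alpha$ is
\textit{pseudonatural at $f$} if $\alpha_f$ is invertible.

\begin{defi}
Let $G\colon\cm\to\cl$ and $R\colon\cl\to\cm$ be pseudofunctors. A \textit{colax
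adjunction} $(s,\eta,\Psi,\Phi)\colon G\cadj R$ consists of colax transformations
$s\colon GR\To1$ (the \textit{counit}) and $\eta\colon1\To RG$ (the \textit{unit}) and
2-cells $\Psi_X\colon s_{GX}\,G\eta_X\To1$ and $\Phi_L\colon1\To Rs_L\,\eta_{RL}$. For
all $f\colon X\to Y$ and $l\colon K\to L$ they satisfy
\begin{align}
Gf\,\Psi_X\cdot s_{Gf}\,G\eta_X\cdot s_{GY}\,G\eta_f&=\Psi_Y\,Gf,\tag{A1}\label{A1}\\
Rs_l\,\eta_{RK}\cdot Rs_L\,\eta_{Rl}\cdot\Phi_L\,Rl&=Rl\,\Phi_K,\tag{A2}\label{A2}\\
R\Psi_X\,\eta_X\cdot Rs_{GX}\,\eta_{\eta_X}\cdot\Phi_{GX}\,\eta_X&=1_{\eta_X},
\tag{A3}\label{A3}\\
s_L\,\Psi_{RL}\cdot s_{s_L}\,G\eta_{RL}\cdot s_L\,G\Phi_L&=1_{s_L}.\tag{A4}\label{A4}
\end{align}
It is a \textit{biadjunction} if $s,\eta$ are pseudonatural and $\Psi,\Phi$ are invertible.
\end{defi}

This is the definition of \cite{S} in components: the first two equations make $\Psi$ and
$\Phi$ modifications, and the last two are the swallowtail identities. Lax adjunctions
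that are pseudonatural at a chosen class of 1-cells also occur in the work of Walker
\cite{Walker} and Mesiti \cite{Mesiti}.

\subsection{Lifts}

Let $W\colon\cm^{op}\to\cat$ be a pseudofunctor, with values in a sufficiently large
universe. We write objects and morphisms of $WX$ as though they were 1-cells and 2-cells
out of $X$. Thus $wf$ stands for $W(f)(w)$, and similarly for whiskering.

\begin{defi}
Let $s\in WZ$ and $w\in WX$. A \textit{lift of $w$ through $s$} is a pair of a 1-cell
$k\colon X\to Z$ and a morphism $\epsilon\colon sk\To w$ such that, for every
$f\colon X\to Z$, the function
\[
\cm(X,Z)(f,k)\to WX(sf,w),\qquad\theta\mapsto\epsilon\cdot s\theta,
\]
is bijective. It is \textit{stable under} $u\colon X'\to X$ if $(ku,\epsilon u)$ is a lift
of $wu$. If every $w$ has a lift through $s$, we call $(Z,s)$ a
\textit{quasi-representation} of $W$.
\end{defi}

For $W=\cm(-,Y)$ these are right Kan lifts in $\cm$. For $W=\cl(G-,L)$ they are the
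\textit{$G$-lifts} of \cite{S}. The next fact is standard.

\begin{lemma}\label{lem:mates}
Lifts are stable under left adjoints.
\end{lemma}
\begin{proof}
Let $u\colon X'\to X$ have a right adjoint $r$, with unit $\upsilon\colon 1\To ru$. For any
pair $(k,\epsilon\colon sk\To w)$ and any $f\colon X'\to Z$, the square
\begin{equation}\label{eq:mates}
\begin{tikzcd}[column sep=huge]
\cm(X,Z)(fr,k)\arrow[r,"\epsilon\cdot s(-)"]\arrow[d,"\cong"']&
WX(sfr,w)\arrow[d,"\cong"]\\
\cm(X',Z)(f,ku)\arrow[r,"\epsilon u\cdot s(-)"']&WX'(sf,wu)
\end{tikzcd}
\end{equation}
commutes, where the vertical maps are the mate bijections
$\theta\mapsto\theta u\cdot f\upsilon$ and $\alpha\mapsto\alpha u\cdot sf\upsilon$.
\end{proof}

\subsection{Lax-idempotent biadjunctions}

For a biadjunction $J\dashv U$ with $J\colon\ck\to\cm$, we write $D=UJ$ for the induced
pseudomonad, $y$ for the unit, $p$ for the counit and
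$\tau_A\colon p_{JA}\,Jy_A\To1_{JA}$ for the triangle isomorphism. The functors
\[
p_Y\,J(-)\colon\ck(A,UY)\to\cm(JA,Y),\qquad U(-)\,y_A\colon\cm(JA,Y)\to\ck(A,UY)
\]
are equivalences. A \textit{transpose} of $n\colon JA\to Y$ is a pair $(h,a)$ of a 1-cell
$h\colon A\to UY$ and an invertible 2-cell $a\colon p_Y\,Jh\To n$.

The biadjunction is \textit{lax-idempotent} if, for each $Y$, the triangle isomorphism
$Up_Y\,y_{UY}\cong1$ is the counit of an adjunction $Up_Y\dashv y_{UY}$. This holds if and
only if the pseudomonad $D$ is lax-idempotent \cite[Proposition 2.5.12]{Sthesis}.

The \textit{Kleisli 2-category} $\ck_D$ of a pseudomonad $D$ has an object $JA$ for each
$A\in\ck$, and $\ck_D(JA,JB)$ is the category of pseudomorphisms between the free algebras
$DA$ and $DB$. The left biadjoint $J\colon\ck\to\ck_D$ is then bijective on objects.

\section{Lifts and colax adjunctions}\label{sec:lifts}

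The description of colax adjunctions by relative Kan extensions is due to Bunge
\cite{Bunge} and Gray \cite[I,7.8]{Gray}; see also Betti and Power \cite{BP}. The
equivalence proved for pseudofunctors in \cite[Theorem 3.5]{S} requires one of the two
modifications to be invertible. We need a variant with no such requirement, in which both
pseudofunctors and the counit are given in advance.

\begin{theo}\label{thm:recog}
Let $G\colon\cm\to\cl$ and $R\colon\cl\to\cm$ be pseudofunctors and $s\colon GR\To1$ a
colax transformation. Suppose given 1-cells $\eta_X\colon X\to RGX$ and 2-cells
$\Psi_X\colon s_{GX}\,G\eta_X\To1$ for all $X$. For $l\colon GX\to L$ put
\[
\epsilon_l:=l\,\Psi_X\cdot s_l\,G\eta_X\colon\ s_L\,G(Rl\,\eta_X)\To l.
\]
These data are part of a colax adjunction $(s,\eta,\Psi,\Phi)$ if and only if
$(Rl\,\eta_X,\epsilon_l)$ is a $G$-lift of $l$ through $s_L$ for every $l$. In that case
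$\eta_f$ and $\Phi_L$ are the unique 2-cells satisfying \eqref{A1} and \eqref{A4}.
\end{theo}
\begin{proof}
For $f\colon X\to RL$ and $\theta\colon f\To Rl\,\eta_X$, write
$\theta^\sharp=\epsilon_l\cdot s_L\,G\theta$. The lifting condition says that
$(-)^\sharp$ is always bijective. The axioms for $s$ give $\epsilon_{1}=\Psi_X$ and
\begin{equation}\label{eq:sharp}
\begin{gathered}
(\theta\cdot\theta')^\sharp=\theta^\sharp\cdot s_L\,G\theta',\qquad
(R\beta\,\eta_X\cdot\theta)^\sharp=\beta\cdot\theta^\sharp,\\
(Rk\,\theta)^\sharp=k\,\theta^\sharp\cdot s_k\,Gf
\end{gathered}
\end{equation}
for $\theta'\colon f'\To f$, $\beta\colon l\To l'$ and $k\colon L\to L'$. Equations
\eqref{A1} and \eqref{A4} read
\begin{equation}\label{eq:def}
\eta_f^\sharp=\Psi_Y\,Gf,\qquad\Phi_L^\sharp=1_{s_L}.
\end{equation}
Suppose we have 2-cells $\eta_f,\Phi_L$ satisfying \eqref{eq:def}. For $u\colon X'\to X$,
the last equation of \eqref{eq:sharp} gives $(Rl\,\eta_u)^\sharp=\epsilon_l\,Gu$, and hence
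\begin{equation}\label{eq:pre}
(Rl\,\eta_u\cdot\theta u)^\sharp=\theta^\sharp\,Gu.
\end{equation}
In particular, for $f\colon X\to RL$ the 2-cell
\[
\nu_f:=Rs_L\,\eta_f\cdot\Phi_Lf\colon\ f\To R(s_L\,Gf)\,\eta_X
\]
satisfies $\nu_f^\sharp=1$.

``$\Leftarrow$'': Define $\eta_f$ and $\Phi_L$ by \eqref{eq:def}. We check each remaining
axiom by applying the bijection $(-)^\sharp$ to its two sides. For the three axioms of a
colax transformation, take $f,f'\colon X\to Y$, $g\colon Y\to Z$ and $\beta\colon f\To f'$.
Then
\begin{gather*}
(1_{\eta_X})^\sharp=\Psi_X=\eta_{1_X}^\sharp,\qquad
(RGg\,\eta_f\cdot\eta_gf)^\sharp=\Psi_Z\,Gg\,Gf=\eta_{gf}^\sharp,\\
(RG\beta\,\eta_X\cdot\eta_f)^\sharp=G\beta\cdot\Psi_Y\,Gf
=\Psi_Y\,Gf'\cdot s_{GY}\,G\eta_Y\,G\beta=(\eta_{f'}\cdot\eta_Y\beta)^\sharp.
\end{gather*}
Axiom \eqref{A2} says $Rs_l\,\eta_{RK}\cdot\nu_{Rl}=Rl\,\Phi_K$, and both sides are sent to
$s_l$. Axiom \eqref{A3} says $R\Psi_X\,\eta_X\cdot\nu_{\eta_X}=1$, and both sides are sent
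to $\Psi_X$.

``$\Rightarrow$'': For $\alpha\colon s_L\,Gf\To l$ put
$\alpha^\flat=R\alpha\,\eta_X\cdot\nu_f$. Then $(\alpha^\flat)^\sharp=\alpha$ by
\eqref{eq:sharp}. Since $\nu_f$ is natural in $f$, we have
$(\theta^\sharp)^\flat=\epsilon_l^\flat\cdot\theta$. Finally, expanding $\eta_{Rl\,\eta_X}$
and using interchange, \eqref{A2} and \eqref{A3},
\begin{align*}
\epsilon_l^\flat
&=Rl\,(R\Psi_X\,\eta_X\cdot Rs_{GX}\,\eta_{\eta_X})\cdot
(Rs_l\,\eta_{RGX}\cdot Rs_L\,\eta_{Rl}\cdot\Phi_L\,Rl)\,\eta_X\\
&=Rl\,(R\Psi_X\,\eta_X\cdot Rs_{GX}\,\eta_{\eta_X}\cdot\Phi_{GX}\,\eta_X)=1.\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{cor:stable}
In a colax adjunction $G\cadj R$, the unit is pseudonatural at $u\colon X'\to X$ if and
only if the lifts of all 1-cells $l\colon GX\to L$ through the counit are stable under $u$.
In particular, it is pseudonatural at every left adjoint.
\end{cor}
\begin{proof}
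By \eqref{eq:pre}, the comparison from $(Rl\,\eta_Xu,\epsilon_l\,Gu)$ to the lift of $l\,Gu$
is $Rl\,\eta_u$. For $l=1$ it is $\eta_u$. The last claim follows from Lemma
\ref{lem:mates}.
\end{proof}

\section{On extending colax adjunctions along a left biadjoint}\label{sec:main}

In this section $J\dashv U$ is an arbitrary biadjunction with $J\colon\ck\to\cm$. We
introduce generic lifts in \ref{ss:generic}. In \ref{ss:local} we compare
quasi-representations of a pseudofunctor $W$ on $\cm^{op}$ with those of its restriction
$WJ$. The theorems on colax adjunctions follow in \ref{ss:global}, the examples in
\ref{ss:examples}, and weak limits in \ref{ss:limits}.

\subsection{Generic lifts}\label{ss:generic}

\begin{defi}\label{def:generic}
A \textit{generic lift} for $X\in\cm$ is a pair of a 1-cell $\xi\colon X\to JUX$ and a
2-cell $\psi\colon p_X\xi\To1_X$ such that, for every $l\colon X\to Y$, the pair
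\[
(JUl\,\xi,\ \ l\psi\cdot p_l\,\xi)
\]
is a lift of $l$ through $p_Y$ in $\cm$.
\end{defi}

Taking $l=1$ shows that $(\xi,\psi)$ is a lift of $1_X$ through $p_X$, so it is unique up
to isomorphism. Having a generic lift is therefore a property of $X$.

For a lax-idempotent biadjunction, call $X$ \textit{continuous} if $p_X$ has a left adjoint
with invertible unit. For algebras this is the familiar notion of a continuous algebra; see
\cite{Kock} and \cite{AB}.

\begin{prop}\label{prop:kz}\leavevmode
\begin{enumerate}
\item The biadjunction is lax-idempotent if and only if $(Jy_A,\tau_A)$ is a generic lift
for $JA$ for every $A\in\ck$.
\item Suppose it is lax-idempotent, and let $\psi\colon p_X\xi\To1$ be invertible. Then
$(\xi,\psi)$ is a generic lift if and only if $\psi^{-1}$ is the unit of an adjunction
$\xi\dashv p_X$.
\end{enumerate}
So in the lax-idempotent case each $Jy_A$ is a left adjoint, and the objects having a
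generic lift with invertible $\psi$ are exactly the continuous ones.
\end{prop}
\begin{proof}
Call $k\colon X\to JUY$ \textit{closed} if $(k,1)$ is a lift of $p_Yk$ through $p_Y$. This
property is invariant under isomorphism. If $\psi$ is invertible, $(\xi,\psi)$ is generic
exactly when every $JUl\,\xi$ is closed.

(1) The equivalences $U(-)\,y_A$ turn composition with $p_Y$ into composition with $Up_Y$.
For $g\colon A\to UY$ they send $Jg$ to $Dg\,y_A\cong y_{UY}\,g$. So $Jg$ is closed if and
only if, for all $f\colon A\to DUY$, whiskering with $Up_Y$ gives a bijection
\[
\ck(A,DUY)(f,y_{UY}\,g)\to\ck(A,UY)(Up_Y\,f,Up_Y\,y_{UY}\,g).
\]
This holds for all $A,f,g$ exactly when the isomorphism $Up_Y\,y_{UY}\cong1$ is the counit
of an adjunction. Thus lax-idempotency says that every $Jg$ is closed. Now
$JUl\,Jy_A=J(Ul\,y_A)$, and every $g$ is isomorphic to some $Ul\,y_A$.

(2) By the proof of (1), each $JUl$ is closed. If $\xi$ is a left adjoint, $JUl\,\xi$ is
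closed by Lemma \ref{lem:mates}. Conversely, let $(\xi,\psi)$ be generic. As $1_{JUX}$ is
closed, there is $\Theta\colon\xi p_X\To1$ with $p_X\Theta=\psi p_X$. Since $\psi$ is
invertible, interchange gives $\psi p_X\xi=p_X\xi\psi$, so $p_X\Theta\xi=p_X\xi\psi$. As
$\xi$ is closed, $\Theta\xi=\xi\psi$. These are the triangle identities for $\psi^{-1}$ and
$\Theta$.
\end{proof}

\subsection{Extending and restricting lifts}\label{ss:local}

The following notation makes sense for any pseudofunctor $J\colon\ck\to\cm$.

\begin{nota}\label{nota}
Let $W\colon\cm^{op}\to\cat$ be a pseudofunctor and $(B,s)$ a quasi-representation of $WJ$,
so that $s\in WJB$. For $v\in WJC$ choose a lift $(\rho(v),\epsilon_v)$ with respect to
$WJ$, and put
\[
\ov v:=J\rho(v)\colon JC\to JB,\qquad\text{so that}\qquad\epsilon_v\colon s\ov v\To v.
\]
Given $u\colon C'\to C$ and $\beta\colon v\,Ju\To v'$, the morphism
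$\beta\cdot\epsilon_v\,Ju$ induces a 2-cell $\rho(v)u\To\rho(v')$ in $\ck$. Denote its
image under $J$ by
\[
[\beta]_u\colon\ov v\,Ju\To\ov{v'}.
\]
Likewise $1_s$ induces a 2-cell $1_B\To\rho(s)$, whose image we denote by
$\iota\colon1_{JB}\To\ov s$. We have
\begin{gather}
\epsilon_{v'}\cdot s[\beta]_u=\beta\cdot\epsilon_v\,Ju,\qquad\epsilon_s\cdot s\iota=1,
\tag{B1}\label{B1}\\
[\beta']_{u'}\cdot[\beta]_u\,Ju'=[\beta'\cdot\beta\,Ju']_{uu'},\qquad[1]_1=1,
\tag{B2}\label{B2}\\
[\beta]_u\cdot\ov v\,J\zeta=[\beta\cdot v\,J\zeta]_{u_0}\quad
\text{for }\zeta\colon u_0\To u,\tag{B3}\label{B3}\\
[\epsilon_v]_{\rho(v)}\cdot\iota\,\ov v=1_{\ov v}.\tag{B4}\label{B4}
\end{gather}
Here \eqref{B1} holds by definition. In each other equation, the two sides are images of
2-cells of $\ck$ into a lift, and these agree by \eqref{B1} and the universal property.
The lift of $v$ is stable under $u$ exactly when the 2-cell $\rho(v)u\To\rho(v\,Ju)$ is
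invertible, and then its image $[1]_u$ is invertible too.
\end{nota}

\begin{prop}\label{prop:extend}
Let $(B,s)$ be a quasi-representation of $WJ$ such that
$[1]_{y_C}\colon\ov v\,Jy_C\To\ov{v\,Jy_C}$ is invertible for all $C\in\ck$ and
$v\in WJDC$. Let $(\xi,\psi)$ be a generic lift for $X$, and let $w\in WX$. Then
\[
k:=\ov{wp_X}\,\xi,\qquad e:=w\psi\cdot\epsilon_{wp_X}\,\xi
\]
is a lift of $w$ through $s$ with respect to $W$.
\end{prop}
\begin{proof}
For $f\colon X\to JC$, genericity gives a unique 2-cell $\mu_f\colon Jy_C\,f\To JUf\,\xi$
such that
\begin{equation}\label{eq:mu}
f\psi\cdot p_f\,\xi\cdot p_{JC}\,\mu_f=\tau_Cf.
\end{equation}
For $v\in WJC$, the 2-cell
$[v\tau_C]_{y_C}=[v\tau_C]_1\cdot[1]_{y_C}\colon\ov{vp_{JC}}\,Jy_C\To\ov v$ is invertible
by assumption. So for $\alpha\colon vf\To w$ we may define a 2-cell $\ov vf\To k$ by
\begin{equation}\label{eq:chi}
\chi(v,f,\alpha):=[\alpha p_X\cdot vp_f]_{Uf}\,\xi\ \cdot\ \ov{vp_{JC}}\,\mu_f\ \cdot\
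[v\tau_C]_{y_C}^{-1}f.
\end{equation}
In Lemma \ref{lem:app} we verify the following four equations, where
$\beta\colon v'\To v$, $\theta\colon f'\To f$, $u\colon C\to C'$, $t\in WJC'$ and
$\gamma\colon t\,Ju\,f\To w$ are arbitrary:
\begin{align}
e\cdot s\,\chi(v,f,\alpha)&=\alpha\cdot\epsilon_vf,\tag{C1}\label{C1}\\
\chi(v',f',\alpha\cdot\beta\theta)&=\chi(v,f,\alpha)\cdot[\beta]_1\theta,
\tag{C2}\label{C2}\\
\chi(t,Ju\,f,\gamma)&=\chi(t\,Ju,f,\gamma)\cdot[1]_uf,\tag{C3}\label{C3}\\
\chi(wp_X,\xi,w\psi)&=1_k.\tag{C4}\label{C4}
\end{align}

Now let $f\colon X\to JB$. For $\alpha\colon sf\To w$ put
$\alpha^\flat:=\chi(s,f,\alpha)\cdot\iota f\colon f\To k$. By \eqref{C1} and \eqref{B1},
$e\cdot s\alpha^\flat=\alpha$. By \eqref{C2}, $(e\cdot s\theta)^\flat=e^\flat\cdot\theta$
for every $\theta\colon f\To k$. It remains to see that $e^\flat=1_k$. Write $v=wp_X$ and
$u=\rho(v)$, so that $k=Ju\,\xi$. Then
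\begin{align*}
e^\flat&=\chi(s,Ju\,\xi,w\psi\cdot\epsilon_v\xi)\cdot\iota\,Ju\,\xi\\
&=\chi(s\,Ju,\xi,w\psi\cdot\epsilon_v\xi)\cdot([1]_u\cdot\iota\,Ju)\,\xi
&&\text{by \eqref{C3}}\\
&=\chi(v,\xi,w\psi)\cdot([\epsilon_v]_u\cdot\iota\,Ju)\,\xi
&&\text{by \eqref{C2} and \eqref{B2}}\\
&=1_k&&\text{by \eqref{C4} and \eqref{B4}.}\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:restrict}
Let $s\in WZ$, let $(k,\epsilon)$ be a lift of $v\in WJA$ through $s$, and let $(h,a)$ be a
transpose of $k$. Then $(h,\epsilon\cdot sa)$ is a lift of $v$ through $sp_Z$ with respect
to $WJ$. It is stable under every $u$ for which $Ju$ is a left adjoint.
\end{prop}
\begin{proof}
For $g\colon A\to UZ$, the function in question is the composite of the bijections
\[
\ck(A,UZ)(g,h)\xrightarrow{\ a\cdot p_ZJ(-)\ }\cm(JA,Z)(p_Z\,Jg,k)
\xrightarrow{\ \epsilon\cdot s(-)\ }WJA(sp_Z\,Jg,v).
\]
If $Ju$ is a left adjoint, then $(k\,Ju,\epsilon\,Ju)$ is a lift by Lemma \ref{lem:mates}.
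Apply the first part to it and to the transpose $(hu,a\,Ju)$.
\end{proof}

\subsection{The extension theorems}\label{ss:global}

\begin{theo}[\textbf{The main theorem}]\label{thm:main}
For a biadjunction $J\dashv U$ with $J\colon\ck\to\cm$, the following are equivalent:
\begin{enumerate}
\item Every object of $\cm$ has a generic lift.
\item For every pseudofunctor $G\colon\cm\to\cl$, the counit of any biadjunction
$GJ\dashv H$ is the counit of a colax adjunction $G\cadj JH$.
\item For every pseudofunctor $G\colon\cm\to\cl$ and every colax adjunction
$(s,c,\sigma,\varphi)\colon GJ\cadj H$ in which all the 2-cells $Jc_{y_A}$ are invertible,
$s$ is the counit of a colax adjunction $G\cadj JH$.
\end{enumerate}
\end{theo}
\begin{proof}
``$(3)\Rightarrow(2)$'' is clear. For ``$(2)\Rightarrow(1)$'', take $G=1_\cm$ and $H=U$. We
get a colax adjunction $(p,\eta,\Psi,\Phi)\colon1\cadj JU$, and Theorem \ref{thm:recog}
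says that each $(\eta_X,\Psi_X)$ is a generic lift.

``$(1)\Rightarrow(3)$'': Fix $L\in\cl$ and let $W=\cl(G-,L)$. By Theorem \ref{thm:recog},
$(HL,s_L)$ is a quasi-representation of $WJ$, in which $v\colon GJC\to L$ has the lift
\[
\rho(v)=Hv\,c_C,\qquad\epsilon_v=v\,\sigma_C\cdot s_v\,GJc_C.
\]
As in Corollary \ref{cor:stable}, $[1]_u=JHv\,Jc_u$. So Proposition \ref{prop:extend}
applies. Choose generic lifts $(\xi_X,\psi_X)$ and define
\[
\eta_X:=J(HGp_X\,c_{UX})\,\xi_X,\qquad\Psi_X:=G\psi_X\cdot\epsilon_{Gp_X}\,G\xi_X.
\]
For $l\colon GX\to L$, the proposition gives a $G$-lift of $l$ through $s_L$ with 1-cell
\[
J(H(l\,Gp_X)\,c_{UX})\,\xi_X=JHl\,\eta_X.
\]
By the composition axiom for $s$, its 2-cell is
\begin{align*}
l\,G\psi_X\cdot\epsilon_{l\,Gp_X}\,G\xi_X
&=l\,G\psi_X\cdot\bigl(l\,\epsilon_{Gp_X}\cdot s_l\,GJ(HGp_X\,c_{UX})\bigr)\,G\xi_X\\
&=l\,\Psi_X\cdot s_l\,G\eta_X.
\end{align*}
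Theorem \ref{thm:recog} with $R=JH$ now provides the colax adjunction.
\end{proof}

The next theorem decides which $G$ have a right colax adjoint. No condition is imposed on
that adjoint.

\begin{theo}\label{thm:exist}
Suppose that every object of $\cm$ has a generic lift and that every $Jy_A$ is a left
adjoint. For a pseudofunctor $G\colon\cm\to\cl$, the following are equivalent:
\begin{enumerate}
\item $G$ has a right colax adjoint.
\item $GJ$ has a right colax adjoint whose unit is pseudonatural at every $y_A$.
\end{enumerate}
The assumptions hold if $D$ is a lax-idempotent pseudomonad and $\cm$ is $\ck_D$ or, more
generally, a full sub-2-category of the continuous pseudo-$D$-algebras containing the free
ones.
\end{theo}
\begin{proof}
The last sentence follows from Proposition \ref{prop:kz}, and ``$(2)\Rightarrow(1)$'' from
Theorem \ref{thm:main}.

For ``$(1)\Rightarrow(2)$'', let $(s,\eta,\Psi,\Phi)\colon G\cadj R$. Let
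$s'\colon GJUR\To1$ be the composite of $GpR$ and $s$. Thus $s'_L=s_L\,Gp_{RL}$, and
$s'_l=s_l\,Gp_{RK}\cdot s_L\,Gp_{Rl}$ for $l\colon K\to L$. Choose a transpose $(c_A,a_A)$
of $\eta_{JA}$ and put $\sigma_A=\Psi_{JA}\cdot s_{GJA}\,Ga_A$. For $l\colon GJA\to L$,
interchange gives
\[
l\,\sigma_A\cdot s'_l\,GJc_A
=(l\,\Psi_{JA}\cdot s_l\,G\eta_{JA})\cdot s_L\,G(Rl\,a_A\cdot p_{Rl}\,Jc_A).
\]
The first bracket exhibits $Rl\,\eta_{JA}$ as a $G$-lift of $l$, and
$(URl\,c_A,\ Rl\,a_A\cdot p_{Rl}\,Jc_A)$ is a transpose of $Rl\,\eta_{JA}$. By Proposition
\ref{prop:restrict}, the left side exhibits $URl\,c_A$ as a $GJ$-lift of $l$ through
$s'_L$, and these lifts are stable under the components of $y$. Theorem \ref{thm:recog}
gives $GJ\cadj UR$, and by Corollary \ref{cor:stable} its unit is pseudonatural at each
$y_A$.
\end{proof}

When $J$ is bijective on objects, one can keep all of the data and not just the counit.

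\begin{defi}
An \textit{extension along $J$} of a colax adjunction
$(s,c,\sigma,\varphi)\colon GJ\cadj H$ is a colax adjunction
$(s,\eta,\Psi,\Phi)\colon G\cadj JH$ with $\eta J=Jc$, $\Psi J=\sigma$ and $\Phi=J\varphi$.
\end{defi}

\begin{theo}\label{thm:kleisli}
Let $J\dashv U$ be a biadjunction in which $J$ is bijective on objects.
\begin{enumerate}
\item If it is lax-idempotent, then a colax adjunction
$(s,c,\sigma,\varphi)\colon GJ\cadj H$ has an extension along $J$ if and only if every
$Jc_{y_A}$ is invertible. The extension is unique.
\item Conversely, if every biadjunction $GJ\dashv H$ has an extension along $J$, then
$J\dashv U$ is lax-idempotent.
\end{enumerate}
\end{theo}
\begin{proof}
(1) In an extension, $Jc_{y_A}=\eta_{Jy_A}$. This is invertible by Corollary
\ref{cor:stable}, because $Jy_A$ is a left adjoint.

For the converse, use the notation from the proof of Theorem \ref{thm:main}, and apply
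Proposition \ref{prop:extend} to the generic lift $(Jy_A,\tau_A)$. A 1-cell
$w\colon GJA\to L$ gets the $G$-lift
\[
(\ov{wp_{JA}}\,Jy_A,\ \ w\tau_A\cdot\epsilon_{wp_{JA}}\,Jy_A).
\]
By \eqref{B1}, $[w\tau_A]_{y_A}$ is an isomorphism from this pair to $(\ov w,\epsilon_w)$,
which is therefore a $G$-lift as well. So Theorem \ref{thm:recog} applies to
$\eta_{JA}:=Jc_A$ and $\Psi_{JA}:=\sigma_A$, and completes them to a unique colax
adjunction. The 2-cells $Jc_u$ and $J\varphi_L$ satisfy the equations \eqref{A1} and
\eqref{A4} that determine $\eta_{Ju}$ and $\Phi_L$. Hence it is an extension.

(2) Extend $J\dashv U$ itself, with $G=1$. By Theorem \ref{thm:recog}, each $(Jy_A,\tau_A)$
is a generic lift. Now use Proposition \ref{prop:kz}.
\end{proof}

The case of Theorem \ref{thm:kleisli}(1) in which the given colax adjunction is a
biadjunction recovers \cite[Theorem 4.15]{S}.

\subsection{Examples}\label{ss:examples}

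\begin{ex}[The condition on the unit cannot be dropped]\label{ex:counter}
Let $\ck$ have two objects $E,S$ and the following hom-posets, ordered as subsets of
$\mathbb N=\{0,1,2,\dots\}$:
\[
\ck(E,E)=\{0,1\},\qquad\ck(S,E)=\{0\},\qquad\ck(E,S)=\ck(S,S)=\mathbb N.
\]
Composition is multiplication. The 1-cell $y_E:=1\colon E\to S$ exhibits the full
sub-2-category on $S$ as reflective. We obtain an idempotent 2-monad $D$ with $DE=DS=S$,
and every hom-poset of $\ck_D$ is $\mathbb N$.

By Theorem \ref{thm:recog}, the 2-functor from a 2-category $\cn$ to the terminal
2-category $*$ has a right colax adjoint if and only if there is an object $Z$ such that
each $\cn(X,Z)$ has a terminal object. Thus $G\colon\ck_D\to*$ has no right colax adjoint at
all. But $GJ\colon\ck\to*$ has one, given by $E$, and its counit and both of its
modifications are identities. Here $c_{y_E}$ is the non-invertible 2-cell $0\le1$.
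\end{ex}

\begin{ex}[A biadjoint is not necessary]\label{ex:nobi}
Let $P$ be the small presheaf pseudomonad on the 2-category $\CAT$ of locally small
categories. Let $H\colon\cl\hookrightarrow\CAT$ be the inclusion of the cocomplete
categories and \textbf{all} functors, and let $G\colon\CAT_P\to\cl$ be the forgetful
2-functor. Then $GJ=P$ has no right biadjoint, because $P\emptyset\simeq1$ is not
bi-initial in $\cl$.

On the other hand, the colimit functors $s_L\colon PL\to L$ and the canonical comparisons
$s_l\colon s_L\,Pl\To l\,s_K$ form a colax transformation. Since $s_L\,Pg$ is the left Kan
extension of $g\colon A\to L$ along the Yoneda embedding $y_A$, a 2-cell
$\epsilon\colon s_L\,Pg\To l$ is a $GJ$-lift exactly when $\epsilon y_A$ is invertible. Such
lifts are stable under all functors. Each $s_l$ is invertible on representables, so Theorem
\ref{thm:recog} applies to $c_A=y_A$ and the isomorphisms $s_{PA}\,Py_A\cong1$. This gives
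$GJ\cadj H$ with pseudonatural unit, and Theorem \ref{thm:kleisli} extends it to
$G\cadj JH$.
\end{ex}

\begin{ex}[Lax-idempotency is not necessary]\label{ex:group}
Let $\Gamma$ be a monoid, regarded as a discrete poset. Let $D$ be the 2-monad on $\Pos$
whose algebras are complete lattices with a left $\Gamma$-action by join-preserving maps.
Then $DA$ is the lattice of down-sets of $\Gamma\times A$, and
\[
y_A(a)={\downarrow}(1,a),\qquad p_Y(S)=\bigvee\{mx:(m,x)\in S\}.
\]
We claim that \textit{$J\colon\Pos\to\Pos_D$ satisfies the conditions of Theorem
\ref{thm:main} if and only if $\Gamma$ is a group, and $D$ is lax-idempotent if and only if
$\Gamma$ is trivial.}

The monotone map $Up_Y$ has the right adjoint $r_Y(z)=\{(m,x):mx\le z\}$. This down-set
contains every $(m,\bot)$, so $r_Y=y_{UY}$ exactly when $\Gamma$ is trivial. This proves
the second claim.

A homomorphism out of $JA$ amounts to a monotone map out of $A$. So the lift of
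$l\colon JA\to Y$ through $p_Y$ is the homomorphism extending $r_Y\,Ul\,y_A$, and $JA$ has a
generic lift if and only if
\begin{equation}\label{eq:group}
DUl\ r_{JA}\ y_A=r_Y\ Ul\ y_A\qquad\text{for all }l\colon JA\to Y.
\end{equation}
If $\Gamma$ is a group, then $r_Y(z)=\bigcup_{m}{\downarrow}(m,m^{-1}z)$. This is natural in
$Y$, so \eqref{eq:group} holds.

Conversely, assume \eqref{eq:group} and let $m\in\Gamma$. The algebra $J1$ is the power set
of $\Gamma$, generated by $\{1\}$. Let $l\colon J1\to J1$ be $S\mapsto Sm$. The pair
$(m,\{1\})$ lies in $r_{J1}(\{m\})$, hence in $DUl(r_{J1}(\{1\}))$. So there is
$S\subseteq\Gamma$ with $mS\subseteq\{1\}$ and $1\in Sm$. Thus $m$ is invertible.

When $\Gamma$ is a group, the 2-cells $\psi$ are identities, since $Up_Y\,r_Y=1$. Also each
$Ju$ has a right adjoint in $\Pos_D$, namely inverse image along $\Gamma\times u$. So
Theorem \ref{thm:exist} applies too.
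\end{ex}

\begin{rem}
In Example \ref{ex:group}, the structure maps have right adjoints that are compatible with
homomorphisms but differ from the unit. The same phenomenon is known for modules over the
rigid monoidal categories of Gaitsgory and Rozenblyum \cite[Chapter 1, \S9]{GR}.
\end{rem}

\subsection{Reflector-limits}\label{ss:limits}

\begin{defi}
Let $F\colon\cj\to\cm$ and $V\colon\cj\to\cat$ be pseudofunctors, and put
$WX=\Psd[\cj,\cat](V,\cm(X,F-))$. A \textit{reflector-limit} of $F$ weighted by $V$ is a
quasi-representation $(Z,s)$ of $W$ in which the 2-cell of every lift is invertible.
\end{defi}

Equivalently, each comparison functor $\cm(X,Z)\to WX$ has a right adjoint with invertible
counit.\footnote{These are the weak limits constructed in \cite[Theorem 4.32]{S}, where they
are called coreflector-limits. We name them after the comparison functor, which is the left
adjoint.} A bilimit is a reflector-limit whose lifts are stable under all 1-cells.

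\begin{theo}\label{thm:limits}
Suppose that every object of $\cm$ has a generic lift with invertible $\psi$. Fix
$F\colon\cj\to\cm$ and a weight $V$.
\begin{enumerate}
\item If $UF$ has a reflector-limit $B$ whose lifts are stable under every $y_A$, then $JB$
is a reflector-limit of $F$.
\item If every $Jy_A$ is a left adjoint and $F$ has a reflector-limit $Z$, then $UZ$ is a
reflector-limit of $UF$ whose lifts are stable under every $y_A$.
\end{enumerate}
\end{theo}
\begin{proof}
The biadjunction gives a pseudonatural equivalence between $WJ$ and
$A\mapsto\Psd[\cj,\cat](V,\ck(A,UF-))$. So (1) follows from Proposition \ref{prop:extend},
and (2) from Proposition \ref{prop:restrict}. In both cases the 2-cell of the new lift is a
composite of invertible ones.
\end{proof}

For the Kleisli 2-category of a lax-idempotent pseudomonad both parts apply. They replace
the sufficient condition of \cite[Theorem 4.32]{S} by a necessary and sufficient one.

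\begin{ex}
For the ideal completion 2-monad on $\Pos$, the continuous algebras are the continuous
dcpos. As $\Pos$ is complete, the 2-category of continuous dcpos and Scott-continuous maps
has all small reflector-limits. The same holds for the 2-category $\Pos_D$ of Example
\ref{ex:group} when $\Gamma$ is a group.
\end{ex}

\section{Applications to algebras and lax morphisms}\label{sec:alg}

Let $T$ be a 2-monad, and let $J\colon\talgs\to\talgl$ be the inclusion of the strict
morphisms of strict algebras into the lax ones. Reversing both 1-cells and 2-cells turns a
colax adjunction $F\cadj G$ into $G^{coop}\cadj F^{coop}$ and exchanges its unit and counit.
It leaves the class of left adjoint 1-cells unchanged. In this way our results apply to
\textbf{left} colax adjoints.

Recall that $T$ has \textit{Property L} \cite[Definition 5.1]{S} if $J$ has a left 2-adjoint
$(-)'$ and the induced 2-comonad is lax-idempotent. Write $q_A\colon A'\to A$ for its counit.
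The following completes \cite[Theorem 5.8]{S} to an equivalence.

\begin{cor}\label{cor:L}
Let $T$ have Property L. A pseudofunctor $G\colon\talgl\to\cl$ has a left colax adjoint if
and only if $GJ$ has a left colax adjoint whose counit is pseudonatural at every $q_A$.
\end{cor}
\begin{proof}
The 2-functor $J^{coop}$ is bijective on objects, and is the left adjoint of a lax-idempotent
2-adjunction with unit $q$. Apply Proposition \ref{prop:kz} and Theorem \ref{thm:exist}.
\end{proof}

In \cite{S}, Property L is obtained from two assumptions: oplax limits of arrows in the base,
and lax codescent objects in $\talgs$. We now show that the first suffices for extending
adjunctions. The idea of factoring a weak morphism through a limit of an arrow comes from
\cite[Theorem 4.2]{BKP} and \cite[Lemma 2.5]{LS}. Bourke \cite{Bourke} uses it to recognize
when a given biadjunction is lax-idempotent. In what follows $J$ need not have a biadjoint.

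\begin{defi}
A pseudofunctor $J\colon\ck\to\cm$ \textit{has enough cospans} if it is bijective on objects
and locally fully faithful, and every 1-cell $JA\to JB$ is isomorphic to a composite $r\,Ji$
with the following properties:
\begin{itemize}
\item $i\colon A\to C$ is a 1-cell of $\ck$, and $r$ is right adjoint to $Jj$ for some
$j\colon B\to C$;
\item for each $g\colon A\to B$, every 2-cell $r\,Ji\To Jg$ equals $J\zeta\cdot\theta\,Ji$ for
some $b\colon C\to B$, $\theta\colon r\To Jb$ and $\zeta\colon bi\To g$.
\end{itemize}
\end{defi}

\begin{theo}\label{thm:cospan}
Let $J\colon\ck\to\cm$ have enough cospans, and let $G\colon\cm\to\cl$ be a pseudofunctor. A
colax adjunction $GJ\cadj H$ has an extension along $J$ if and only if its unit $c$ is
pseudonatural at every $j$ for which $Jj$ is a left adjoint. The extension is unique.
\end{theo}
\begin{proof}
In an extension, $Jc_j=\eta_{Jj}$ is invertible by Corollary \ref{cor:stable}. So is $c_j$,
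since $J$ is locally fully faithful.

For the converse, fix $L$ and use Notation \ref{nota} with $W=\cl(G-,L)$, $B=HL$ and $s=s_L$.
As in the proof of Theorem \ref{thm:kleisli}, it suffices to show that $(\ov w,\epsilon_w)$ is
a lift with respect to $W$ for each $w\in WJA$. It is enough to test this on 1-cells $r\,Ji$ as
in the definition.

We first claim that, for each $z\in WJC$, the function
\begin{equation}\label{eq:r}
\cm(JC,JB)(r,\ov z)\to WJC(sr,z),\qquad\theta\mapsto\epsilon_z\cdot s\theta,
\end{equation}
is bijective. The square \eqref{eq:mates}, with $u=Jj$ and $f=1$, identifies it with
\[
\epsilon_z\,Jj\cdot s(-)\colon\ \cm(JB,JB)(1,\ov z\,Jj)\to WJB(s,z\,Jj).
\]
This is bijective because $J$ is locally fully faithful and the lift of $z$ is stable under
$j$, by Corollary \ref{cor:stable}.

Let $\omega\colon r\To\ov{sr}$ correspond to $1_{sr}$ under \eqref{eq:r}. For
$\alpha\colon sr\,Ji\To w$ put
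\[
\alpha^\flat:=[\alpha]_i\cdot\omega\,Ji\colon\ r\,Ji\To\ov w.
\]
Then $\epsilon_w\cdot s\alpha^\flat=\alpha$ by \eqref{B1}.

Next, take any $\beta\colon r\,Ji\To\ov w$ and write it as $J\zeta\cdot\theta\,Ji$, with
$\theta\colon r\To Jb$ and $\zeta\colon bi\To\rho(w)$. Put
\[
\kappa:=[1]_b\cdot\iota\,Jb\colon Jb\To\ov{s\,Jb},\qquad\delta:=\epsilon_w\cdot s\,J\zeta.
\]
The function \eqref{eq:r} sends both $\kappa\cdot\theta$ and $[s\theta]_1\cdot\omega$ to
$s\theta$, so these two 2-cells are equal. By \eqref{B2}--\eqref{B4},
\[
[\delta]_i\cdot\kappa\,Ji=[\delta]_{bi}\cdot\iota\,J(bi)
=[\epsilon_w]_{\rho(w)}\cdot\iota\,\ov w\cdot J\zeta=J\zeta.
\]
Therefore
\[
\beta=[\delta]_i\cdot(\kappa\cdot\theta)\,Ji
=[\delta\cdot s\theta\,Ji]_i\cdot\omega\,Ji=(\epsilon_w\cdot s\beta)^\flat.
\]
So $(-)^\flat$ is inverse to $\epsilon_w\cdot s(-)$.
\end{proof}

\begin{cor}\label{cor:noclass}
Let $T$ be any 2-monad on a 2-category with oplax limits of arrows, and let
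$G\colon\talgl\to\cl$ be a pseudofunctor. A colax adjunction $H\cadj GJ$ extends to
$JH\cadj G$ if and only if its counit is pseudonatural at every strict morphism that has a right
adjoint in $\talgl$. In particular, every biadjunction $H\dashv GJ$ extends.
\end{cor}
\begin{proof}
We check that $J^{coop}$ has enough cospans. It is bijective on objects and locally fully
faithful. By Lack's theorem \cite[Theorem 3.2]{Lack} (see also \cite{LS}), a lax morphism
$f\colon B\to A$ has an oplax limit
\[
j\colon C\to B,\qquad i\colon C\to A,\qquad\lambda\colon i\To fj
\]
in $\talgl$. The projections $i,j$ are strict, and a morphism $b$ into $C$ is strict whenever
$ib$ and $jb$ are.

The universal property gives $r\colon B\to C$ with $jr=1$, $ir=f$ and $\lambda r=1$. It also
gives $\upsilon\colon1\To rj$ with $j\upsilon=1$ and $i\upsilon=\lambda$. Then $\upsilon r=1$,
so $j\dashv r$. Now let $g$ be strict and $\beta\colon g\To f$. There is a strict
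$b\colon B\to C$ with $jb=1$, $ib=g$ and $\lambda b=\beta$. The 2-cell
$\theta:=\upsilon b\colon b\To r$ satisfies $i\theta=\beta$. This is the dual of the required
factorization, with $\zeta=1$. Apply Theorem \ref{thm:cospan}.
\end{proof}

\begin{ex}
Let $\Prof$ be the bicategory of \textbf{small} categories and profunctors, presented as the
2-category of their presheaf categories and cocontinuous functors. The inclusion
$J\colon\cat\to\Prof$ has no right biadjoint, since $\Prof(1,1)\simeq\mathrm{Set}$ is not
essentially small. It does have enough cospans. A profunctor
$f\colon B^{op}\times A\to\mathrm{Set}$ is $C(j-,i-)$ for the inclusions $i,j$ into its collage
$C$, and we take $r=C(j-,-)$. A 2-cell $f\To B(-,g-)$ defines a functor $b\colon C\to B$ with
$bj=1$ and $bi=g$, and the action of $b$ on morphisms is the required $\theta$. So every
biadjunction $GJ\dashv H$ extends to a colax adjunction out of $\Prof$.
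\end{ex}

\appendix

\section{An auxiliary lemma}

\begin{lemma}\label{lem:app}
The 2-cells $\chi$ defined by \eqref{eq:chi} satisfy \eqref{C1}--\eqref{C4}.
\end{lemma}
\begin{proof}
We abbreviate $p_{JC}$, $y_C$, $\tau_C$ to $p$, $y$, $\tau$.

\textbf{Equation \eqref{C1}}: Using in turn \eqref{B1}, interchange, \eqref{eq:mu} and
\eqref{B1}, we get
\begin{align*}
e\cdot s\,\chi(v,f,\alpha)
&=w\psi\cdot(\alpha p_X\cdot vp_f\cdot\epsilon_{vp}\,JUf)\,\xi\cdot s\,\ov{vp}\,\mu_f
\cdot s[v\tau]_y^{-1}f\\
&=\alpha\cdot v(f\psi\cdot p_f\,\xi\cdot p\,\mu_f)\cdot
(\epsilon_{vp}\,Jy\cdot s[v\tau]_y^{-1})f\\
&=\alpha\cdot(v\tau\cdot\epsilon_{vp}\,Jy\cdot s[v\tau]_y^{-1})f\\
&=\alpha\cdot\epsilon_vf.
\end{align*}

\textbf{Equation \eqref{C2}}: We have
\begin{gather*}
[v\tau]_y^{-1}\cdot[\beta]_1=[\beta p]_1\,Jy\cdot[v'\tau]_y^{-1},\qquad
\mu_f\cdot Jy\,\theta=JU\theta\,\xi\cdot\mu_{f'},\\
[\alpha p_X\cdot vp_f]_{Uf}\cdot[\beta p]_1\,JU\theta
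=[(\alpha\cdot\beta\theta)p_X\cdot v'p_{f'}]_{Uf'}.
\end{gather*}
The first follows from \eqref{B2}. The second follows from genericity, since
$f\psi\cdot p_f\,\xi\cdot p(-)$ sends both sides to $\tau\theta$. The third follows from
\eqref{B2}, \eqref{B3} and the naturality of $p_f$ in $f$. Use them to move $[\beta]_1\theta$
through the three factors of \eqref{eq:chi}.

\textbf{A common generalization of \eqref{C3} and \eqref{C4}}: Let $f\colon X\to JC$, and let
$n\colon JC\to Y$ have a transpose $(h,a)$. Let $l\colon X\to Y$, $\delta\colon nf\To l$,
$t\in WY$ and $\gamma\colon tl\To w$. By genericity there is a unique
$\mu\colon Jh\,f\To JUl\,\xi$ such that
\begin{equation}\label{eq:mugen}
l\psi\cdot p_l\,\xi\cdot p_Y\,\mu=\delta\cdot af.
\end{equation}
We claim that
\begin{equation}\label{eq:key}
\chi(tn,f,\gamma\cdot t\delta)\cdot[ta]_hf
=[\gamma p_X\cdot tp_l]_{Ul}\,\xi\cdot\ov{tp_Y}\,\mu.
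\end{equation}

Since $p_Y\,J(-)$ is fully faithful, there is a 2-cell $\zeta\colon h\To Un\,y$ satisfying the
first equation below. The second holds by the pseudonaturality of the counit.
\begin{equation}\label{eq:two}
\begin{aligned}
n\tau\cdot p_n\,Jy\cdot p_Y\,J\zeta&=a,\\
p_l\cdot p_Y\,JU\delta&=\delta p_X\cdot np_f\cdot p_n\,JUf.
\end{aligned}
\end{equation}
It follows that
\begin{equation}\label{eq:factor}
\mu=JU\delta\,\xi\cdot JUn\,\mu_f\cdot J\zeta\,f.
\end{equation}
Indeed, substituting the right side for $\mu$ in the left side of \eqref{eq:mugen} gives
\begin{align*}
&l\psi\cdot(\delta p_X\cdot np_f\cdot p_n\,JUf)\,\xi\cdot p_Y\,JUn\,\mu_f\cdot p_Y\,J\zeta\,f\\
&\qquad=\delta\cdot n(f\psi\cdot p_f\,\xi\cdot p\,\mu_f)\cdot(p_n\,Jy\cdot p_Y\,J\zeta)f\\
&\qquad=\delta\cdot(n\tau\cdot p_n\,Jy\cdot p_Y\,J\zeta)f=\delta\cdot af.
\end{align*}
Now put
\[
\lambda:=[tp_n]_{Un}\colon\ov{tp_Y}\,JUn\To\ov{tnp},\qquad
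\pi:=[(\gamma\cdot t\delta)p_X\cdot tnp_f]_{Uf}.
\]
By \eqref{B2}, \eqref{B3} and \eqref{eq:two},
\begin{align*}
[ta]_h&=[tn\tau]_y\cdot\lambda\,Jy\cdot\ov{tp_Y}\,J\zeta,\\
\pi\cdot\lambda\,JUf&=[\gamma p_X\cdot tp_l]_{Ul}\cdot\ov{tp_Y}\,JU\delta.
\end{align*}
Hence the left side of \eqref{eq:key} equals
\begin{align*}
&\pi\xi\cdot\ov{tnp}\,\mu_f\cdot\lambda\,Jy\,f\cdot\ov{tp_Y}\,J\zeta\,f\\
&\qquad=(\pi\cdot\lambda\,JUf)\,\xi\cdot\ov{tp_Y}\,(JUn\,\mu_f\cdot J\zeta\,f)\\
&\qquad=[\gamma p_X\cdot tp_l]_{Ul}\,\xi\cdot
\ov{tp_Y}\,(JU\delta\,\xi\cdot JUn\,\mu_f\cdot J\zeta\,f).
\end{align*}
By \eqref{eq:factor}, this is the right side of \eqref{eq:key}.

\textbf{Equation \eqref{C3}}: In \eqref{eq:key} take
\[
Y=JC',\quad n=Ju,\quad(h,a)=(y_{C'}u,\ \tau_{C'}\,Ju),\quad l=Ju\,f,\quad\delta=1.
\]
Then $\mu=\mu_l$, so the right side is $\chi(t,l,\gamma)\cdot[t\tau_{C'}]_{y_{C'}}\,l$. On the
left, $[ta]_h=[1]_u\cdot[t\tau_{C'}]_{y_{C'}}\,Ju$ by \eqref{B2}. Cancel the invertible 2-cell
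$[t\tau_{C'}]_{y_{C'}}\,l$.

\textbf{Equation \eqref{C4}}: In \eqref{eq:key} take $C=UX$, $Y=X$ and
\[
f=\xi,\quad n=p_X,\quad(h,a)=(1,1),\quad l=1_X,\quad\delta=\psi,\quad t=w,\quad\gamma=1.
\]
Then $\mu=1$, and both square brackets in \eqref{eq:key} are identities.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
Fernando Abell\'an and Thomas Blom.
\newblock Lax-idempotent monads in homotopy theory.
\newblock arXiv:2610.41904, 2026.

\bibitem{BP}
Renato Betti and A.~John Power.
\newblock On local adjointness of distributive bicategories.
\newblock {\em Bollettino dell'Unione Matematica Italiana B (7)}, 2:931--947, 1988.

\bibitem{BKP}
Robert Blackwell, G.~Max Kelly, and A.~John Power.
\newblock Two-dimensional monad theory.
\newblock {\em Journal of Pure and Applied Algebra}, 59(1):1--41, 1989.

\bibitem{Bourke}
John Bourke.
\newblock A recognition criterion for lax-idempotent pseudomonads.
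\newblock arXiv:2512.05631, 2025.

\bibitem{Bunge}
Marta Bunge.
\newblock Coherent extensions and relational algebras.
\newblock {\em Transactions of the American Mathematical Society}, 197:355--390, 1974.

\bibitem{GR}
Dennis Gaitsgory and Nick Rozenblyum.
\newblock {\em A study in derived algebraic geometry, Volume I}.
\newblock American Mathematical Society, 2017.

\bibitem{Gray}
John~W. Gray.
\newblock {\em Formal category theory: adjointness for 2-categories}.
\newblock Lecture Notes in Mathematics 391. Springer, 1974.

\bibitem{Gurski}
Nick Gurski.
\newblock {\em Coherence in three-dimensional category theory}.
\newblock Cambridge University Press, 2013.

\bibitem{Kock}
Anders Kock.
\newblock Monads for which structures are adjoint to units.
\newblock {\em Journal of Pure and Applied Algebra}, 104(1):41--59, 1995.

\bibitem{Lack}
Stephen Lack.
\newblock Limits for lax morphisms.
\newblock {\em Applied Categorical Structures}, 13:189--203, 2005.

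\bibitem{LS}
Stephen Lack and Michael Shulman.
\newblock Enhanced 2-categories and limits for lax morphisms.
\newblock {\em Advances in Mathematics}, 229(1):294--356, 2012.

\bibitem{Mesiti}
Luca Mesiti.
\newblock Colimits in 2-dimensional slices.
\newblock arXiv:2305.01494, 2023.

\bibitem{S}
Miloslav \v{S}t\v{e}p\'an.
\newblock Colax adjunctions and lax-idempotent pseudomonads.
\newblock {\em Theory and Applications of Categories}, 44(7), 2025. arXiv:2405.00488.

\bibitem{Sthesis}
Miloslav \v{S}t\v{e}p\'an.
\newblock {\em Lax structures in 2-category theory}.
\newblock PhD thesis, Masaryk University, 2025. arXiv:2504.04467.

\bibitem{Walker}
Charles Walker.
\newblock Lax familial representability and lax generic factorizations.
\newblock arXiv:1812.09661, 2018.

\end{thebibliography}

\end{document}
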